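\documentclass[10pt,amsmath,amssymb,prd,twocolumn]{revtex4}
\def\a{\alpha}
\def\b{\beta}
\def\s{\sigma}
\def\vt{\vartheta}
\def\ve{\varepsilon}
\def\D{{\mathcal D}}
\def\x{{\mathsf x}}
\def\ip{\,\lrcorner\,}
\def\tr{\operatorname{tr}}
\def\dv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\vol{{\rm vol}}
\newtheorem{result}{Result}

\begin{document}

\title{When does the coframe geometry carry a Maxwell field?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Itin found coframe connections that are invariant under an infinitesimal
local Lorentz transformation when its generator obeys equations of Maxwell
type. We treat this symmetry without approximations. For a finite
transformation of any coframe, invariance is a linear Weyl equation for the
$SL(2,\mathbb C)$ matrix of the transformation. On the Minkowski coframe we
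find all its solutions of finite energy. They are exactly the null Maxwell
fields, and each gives an exact vacuum solution of the viable coframe models.
On a general coframe the eight infinitesimal equations imply two more. We
prove that the system is equivalent to the Maxwell one if and only if the
coframe is locally conformal to the invariant coframe of one of four Lie
groups. On the Schwarzschild coframe only static generators remain, and the
Coulomb generator does not extend to second order. Finally, for every metric,
a generic orthonormal coframe admits only rigid transformations.
\end{abstract}

\maketitle

\section{Introduction. Local rotations of the coframe}

Einstein's attempt of 1928 to unify gravity and electromagnetism
\cite{Einstein} rested on a frame field $e_\a$ and its dual coframe $\vt^\a$.
The metric
\begin{equation}
g=\eta_{\a\b}\,\vt^\a\otimes\vt^\b ,\qquad
\eta_{\a\b}={\rm diag}(-1,1,1,1),
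\end{equation}
uses ten of the sixteen coframe components. The other six form a local
Lorentz transformation, whose generator $X_{\a\b}$ has the index structure of
an electromagnetic field.

Itin \cite{Itin04} gave this coincidence a geometric meaning. He constructed
connections from the coframe that are unchanged precisely when $X_{\a\b}$
satisfies the vacuum Maxwell equations. His derivation assumes that the
transformation is infinitesimal and that the derivatives of the coframe are
negligible. He later removed the second assumption \cite{Itin06,Itin07}. The
outcome is a system of eight equations of Maxwell form with Weitzenb\"ock
covariant derivatives, for which he found a solution of Coulomb type. The
transformations remained infinitesimal. Finite transformations have been
studied in $f(T)$ gravity \cite{FF}, but there they obey a single scalar
condition.

Eight equations for six unknowns need not be compatible, and a solution of a
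linearized equation need not come from a solution of the full one. So two
questions arise:

On which coframes is the invariance condition really the Maxwell system? Which
Maxwell fields correspond to actual, finite, transformations?

We answer the first question completely (Result~\ref{R2}), and the second for
all fields of finite energy on the Minkowski coframe (Result~\ref{R3}). We
then treat the Schwarzschild coframe and the generic coframe of an arbitrary
metric (Results~\ref{R4} and \ref{R5}). To our knowledge these four results
are new.

\section{Coframe connections}

All fields are smooth, and Lorentz transformations are proper and
orthochronous. Greek indices run from 0 to 3 and $j,k,m$ from 1 to 3. We write
$\vt^{\a\b}=\vt^\a\wedge\vt^\b$, and so on. The Hodge dual of a 1-form is
fixed by $p\wedge*q=g(p,q)\,\vol$ with $\vol=-\vt^{0123}$. Thus
$*\vt^0=\vt^{123}$ and $*\vt^1=\vt^{023}$.

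The Weitzenb\"ock torsion $T=e_\a\otimes d\vt^\a$ has three irreducible parts
\cite{HS}. We normalize them by
\begin{equation}\label{split}
d\vt^\a=\tau^\a+\tfrac12\,v\wedge\vt^\a+e^\a\ip *a ,
\end{equation}
where $e_\a\ip\tau^\a=0$ and $\vt_\a\wedge\tau^\a=0$. The tensor part $\tau$
has 16 components. The vector and axial parts are the 1-forms $v$ and $a$.
Since $\dv e_\a=d\vt^\b(e_\a,e_\b)$, they are recovered from
\begin{equation}\label{va}
\dv e_\a=\tfrac32\,v(e_\a),\qquad \vt_\a\wedge d\vt^\a=3*\!a .
\end{equation}
We combine them into the complex 1-form
\begin{equation}
w=v+ia .
\end{equation}
A rescaling $\vt^\a\mapsto\Omega\vt^\a$ adds $2\,d\ln\Omega$ to $w$ and
preserves the condition $\tau=0$.

By a coframe connection we mean
\begin{equation}
\Gamma=\Gamma^{\rm LC}+K(T),
\end{equation}
where $\Gamma^{\rm LC}$ is the Levi-Civita connection and $K$ is a linear map
built from $g$ and $\vol$ with constant coefficients. This includes the
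six-parameter family of \cite{Itin04} and its extension by terms of odd
parity. Two orthonormal coframes of $g$ give the same connection if and only
if $K(T'-T)=0$.

We say that $\Gamma$ has \emph{Maxwell type} if the kernel of $K$ consists
exactly of the tensors with $v=a=0$. Such a connection is invariant if and
only if
\begin{equation}\label{inv}
w'=w .
\end{equation}
The connections singled out in \cite{Itin04} have torsion proportional to
$(1+\a_1)*\!a$ and non-metricity proportional to $\a_2\,v\otimes g$, in the
parameters of that paper. They have Maxwell type when $\a_2(1+\a_1)\ne0$.

\section{Finite transformations}

Let $\s_0=1$ and let $\s_k$ be the Pauli matrices. Sums containing $\s_\a$
carry no sign factors. For a $2\times2$ matrix, $\tilde M=\tr M-M$ is the
adjugate; it reverses products. A bar denotes complex conjugation. Put
\begin{gather}
\Theta=\s_\a\vt^\a,\qquad \D=\s_\a e_\a ,\\
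\Sigma^k=\vt^{0k}+\tfrac i2\,\epsilon_{kjm}\vt^{jm}.
\end{gather}
The $\Sigma^k$ are a basis of the self-dual 2-forms. The rule
$\s_j\s_k=\delta_{jk}+i\epsilon_{jkm}\s_m$ gives
\begin{equation}\label{TT}
\Theta\wedge\tilde\Theta=-2\s_k\Sigma^k,\qquad
\tilde\Theta\wedge\Theta=2\s_k\bar\Sigma^k .
\end{equation}
To a traceless matrix of 1-forms $A=\s_kA^k$ we attach a complex 1-form $q$ by
\begin{equation}\label{qdef}
\s_\a\,q(e_\a)=\s_\a A(e_\a).
\end{equation}
Its components are $q(e_0)=A^k(e_k)$ and
$q(e_m)=A^m(e_0)+i\epsilon_{mjk}A^k(e_j)$. Expanding in the coframe, one finds
\begin{equation}\label{Aq}
A^k\wedge\Sigma^k=i*\!q .
\end{equation}

On a simply connected domain, a local Lorentz transformation is given by a
function $U$ with values in $SL(2,\mathbb C)$:
\begin{equation}\label{trans}
\Theta'=U^{-1}\Theta\,U^{\dagger-1},\qquad
\s_\a e'_\a=U^\dagger\s_\a U\,e_\a .
\end{equation}
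Take $A=dU\,U^{-1}$. Then (\ref{qdef}) becomes
\begin{equation}\label{qU}
\s_\a\,q(e_\a)=(\D U)\,U^{-1},
\end{equation}
and so $U^\dagger\D U=\s_\a q(e'_\a)$. By (\ref{va}), the divergence of the
second equation in (\ref{trans}) is
\[
\tfrac32\,\s_\a\,(v'-v)(e'_\a)=U^\dagger\D U+(U^\dagger\D U)^\dagger .
\]
Hence $v'-v=\frac43\re q$.

For the axial part, (\ref{va}) gives $\tr(\tilde\Theta\wedge d\Theta)=-6*\!a$.
We also have $\tilde\Theta'=U^\dagger\tilde\Theta U$ and
\begin{equation}\label{dT}
d\Theta'=U^{-1}\big(d\Theta-A\wedge\Theta+\Theta\wedge A^\dagger\big)
U^{\dagger-1}.
\end{equation}
With (\ref{TT}) and (\ref{Aq}), this yields
\begin{align*}
-6*\!(a'-a)&=-\tr(A\wedge\Theta\wedge\tilde\Theta)
+\tr(\tilde\Theta\wedge\Theta\wedge A^\dagger)\\
&=8\re(A^k\wedge\Sigma^k)=-8*\im q .
\end{align*}
Altogether,
\begin{equation}\label{law}
w'-w=\tfrac43\,q .
\end{equation}
Comparing with (\ref{inv}) and (\ref{qU}), we obtain the following.

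\begin{result}\label{R1}
On any coframe, a connection of Maxwell type is invariant under the finite
transformation $U$ if and only if
\begin{equation}\label{weyl}
\s_\a\,e_\a(U)=0 .
\end{equation}
\end{result}

Each column of $U$ thus obeys a Weyl equation, and the only nonlinearity is
the constraint $\det U=1$. The mechanism is a known one: the Weyl operator
involves the connection coefficients only through $v$ and $a$. In three
dimensions it relates Nester's gauge for orthonormal frames to the Dirac
equation \cite{Nester,DMH}.

We call a solution of (\ref{weyl}) with $\det U=1$ a \emph{symmetry} of the
coframe. An \emph{infinitesimal symmetry} is a traceless $Z=\s_kZ^k$ with
$\D Z=0$. Its generator in the sense of \cite{Itin04} is given by
$X_{\a\b}\vt^{\a\b}=4\re(Z^k\Sigma^k)$. In components, $\D Z=0$ reads
\begin{equation}\label{maxe}
e_k(Z^k)=0,\qquad e_0(Z^m)+i\epsilon_{mjk}\,e_j(Z^k)=0 ,
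\end{equation}
and by (\ref{Aq}) it is equivalent to
\begin{equation}\label{maxf}
dZ^k\wedge\Sigma^k=0 .
\end{equation}
These are the eight equations of \cite{Itin06,Itin07}. For $\vt^\a=dx^\a$ they
are the Maxwell equations for $Z=E+iB$.

Nothing is lost by considering only connections of Maxwell type. The map
\begin{equation}\label{iso}
A\mapsto-A\wedge\Theta+\Theta\wedge A^\dagger
\end{equation}
is an isomorphism onto the torsion tensors at a point; this is the unique
solvability of Cartan's structure equation for the Levi-Civita connection. On
$\vt^\a=dx^\a$, a linear $Z$ realizes any value of $A=dZ$, and by (\ref{law})
the Maxwell equations select the values with $\delta v=\delta a=0$. So
$K(\delta T)=0$ is the Maxwell system only when $\Gamma$ has Maxwell type.

\section{Maxwell equations on a curved coframe}

\subsection{Two hidden equations}

Observe first that at any point
\begin{equation}\label{lee}
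\tau=0\quad\Longleftrightarrow\quad
d\Sigma^k=\theta\wedge\Sigma^k\ \text{ for some }\theta ,
\end{equation}
and that in this case $\theta=w$.

Indeed, the vector part of (\ref{split}) contributes $v\wedge\Sigma^k$ to
$d\Sigma^k$. For $a=\vt^0$ the axial part is $d\vt^0=0$, $d\vt^1=\vt^{23}$ and
cyclic, and it contributes $i\vt^0\wedge\Sigma^k$. By linearity and Lorentz
covariance, it contributes $ia\wedge\Sigma^k$ for every $a$.

Conversely, given $\theta$, subtract from $d\vt^\a$ the vector and axial terms
with $v+ia=\theta$. The remainder $c^\a$ obeys
$c^\a\wedge\vt^\b=c^\b\wedge\vt^\a$. Contraction with $e_\b$ gives
$c^\a=\kappa\wedge\vt^\a$, where $\kappa=e_\b\ip c^\b$. A second contraction
gives $\kappa=-3\kappa$. So $c^\a=0$, and (\ref{lee}) is proved.

Now apply $d$ to (\ref{maxf}). The second derivatives of $Z$ drop out, and we
are left with a further complex equation of first order,
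\begin{equation}\label{hidden}
dZ^k\wedge d\Sigma^k=0 .
\end{equation}
Its imaginary part is the infinitesimal condition of Ferraro and Fiorini
\cite{FF} for a remnant symmetry of $f(T)$ gravity.

At a point, the map $(A^k)\mapsto A^k\wedge\Sigma^k$ sends $\mathbb C^{12}$
onto the complex 3-forms, by (\ref{Aq}). Its kernel has complex dimension 8.
Suppose that $A^k\wedge d\Sigma^k$ vanishes on this kernel. Then it is a
linear function of $A^k\wedge\Sigma^k$, so it equals
$A^k\wedge\theta\wedge\Sigma^k$ for some $\theta$ and all $A^k$. By
(\ref{lee}), $\tau=0$.

Thus (\ref{hidden}) is independent of (\ref{maxf}) wherever $\tau\ne0$. At
such a point the 1-jets of local infinitesimal symmetries form a space of real
dimension at most $2(3+7)=20$.

For the Maxwell equations of any Lorentzian metric, the corresponding
dimension is $22$. Indeed, a Maxwell field is a closed self-dual 2-form. Its
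Cauchy datum is an arbitrary closed complex 2-form on a spacelike slice, and
the 1-jets of such forms have complex dimension $3+8$. An invertible linear
substitution, with coefficients depending smoothly on the point, preserves
this dimension. Hence no such substitution turns (\ref{maxf}) into the Maxwell
system near a point where $\tau\ne0$.

\subsection{Coframes without tensor torsion}

Let now $\tau\equiv0$. We show that $dw=0$.

The frame components of the curvature of $g$ are linear and Lorentz covariant
in the arrays $e_\a(v_\b)$, $e_\a(a_\b)$, $v_\a v_\b$, $v_\a a_\b$ and
$a_\a a_\b$. Tensors of rank two do not contain the representation of the Weyl
tensor. So the Weyl tensor vanishes and $g$ is locally conformally flat. A
rescaling does not change $dw$, and we may therefore assume that
\[
\Theta=U^{-1}d\x\,U^{\dagger-1},\qquad \x=\s_\a x^\a ,
\]
where $x^\a$ are Cartesian coordinates.

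Consider the matrices of 1-forms
\begin{equation}\label{AY}
A=d\x\,Y-\tfrac12\,y,\qquad y=\tr(d\x\,Y),
\end{equation}
with $Y$ an arbitrary complex matrix. Relative to the coframe $dx^\a$ they
have $q=\frac32y$. They form two copies of the real vector representation, so
the covariant isomorphism (\ref{iso}) maps them onto the torsions with
$\tau=0$. By (\ref{dT}), $dU\,U^{-1}$ therefore has the form (\ref{AY}), and
$w=2y$ by (\ref{law}). The identity $dA=A\wedge A$ becomes
\begin{equation}\label{Pi}
d\x\wedge\Pi=-\tfrac12\,dy,\qquad \Pi=dY+Y d\x\,Y ,
\end{equation}
where the right side of the first equation is a multiple of the unit matrix.

The entries of $d\x$ are independent 1-forms $\xi_1,\xi_2$ (first row) and
$\xi_3,\xi_4$ (second row). By Cartan's lemma, the off-diagonal entries of
(\ref{Pi}) say that the columns of $\Pi$ are $M'(\xi_3,\xi_4)^T$ and
$M(\xi_1,\xi_2)^T$, with $M'$ and $M$ symmetric. Equality of the diagonal
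entries gives $M'=-M$. This means that
\[
\Pi=\phi\,d\tilde\x,\qquad \tr\phi=0 .
\]
From the definition of $\Pi$,
\[
d\Pi=\Pi\wedge d\x\,Y-Yd\x\wedge\Pi .
\]
Put $J=Yd\x$. Then $d\x\,Y=y-\tilde Yd\tilde\x$ and $d\tilde\x\,\tilde Y=y-J$,
and the last equation takes the form
\[
d\phi\wedge d\tilde\x=\big(-2y\phi-J\phi+\phi J\big)\wedge d\tilde\x .
\]
Again by Cartan's lemma, a row of 1-forms whose product with $d\tilde\x$
vanishes lies both in the span of $\xi_1,\xi_2$ and in that of $\xi_3,\xi_4$,
so it is zero. Hence $d\phi=-2y\phi-[J,\phi]$. Applying $d$ once more gives
\begin{equation}\label{integ}
2\,dy\,\phi+[\,dJ+J\wedge J,\phi\,]=0 .
\end{equation}
Here $dJ+J\wedge J=\phi\,d\tilde\x\wedge d\x$, and $dy$ is the trace of this
matrix. By (\ref{TT}), the coefficients of the three independent 2-forms in
(\ref{integ}) give
\[
2\tr(\phi\s_k)\,\phi+[\phi\s_k,\phi]=0 .
\]
For $\phi=\s_k\phi^k$ this reads
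$3\phi^j\phi^k=\phi^m\phi^m\,\delta^{jk}$. The left side has rank at most 1
and the right side has rank 0 or 3. So $\phi=0$, and (\ref{Pi}) gives $dw=0$.

Since $v$ is closed, a local rescaling makes it zero, and then
\begin{equation}\label{group}
d\vt^\a=e^\a\ip*a .
\end{equation}
In the identity $dd\vt^\a=0$, the terms quadratic in $a$ cancel. This is
immediate for $a=\vt^0$, and it extends to all $a$ by covariance and
homogeneity, because these terms are polynomial in $a$. The remaining terms
are
\[
\big(e^\a(a^\b)-\eta^{\a\b}e_\gamma(a^\gamma)\big)\,e_\b\ip\vol=0 .
\]
Taking the trace, we see that the components $a^\b$ are constant. So
(\ref{group}) is the Maurer--Cartan equation of a Lie group with a
bi-invariant metric. According as $a$ is zero, timelike, spacelike or null,
the group is locally
\begin{equation}\label{four}
\mathbb R^4,\quad \mathbb R\times SU(2),\quad
\mathbb R\times SL(2,\mathbb R),
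\end{equation}
or the Nappi--Witten group \cite{NW}. The step from (\ref{group}) to a Lie
group belongs to the classical theory of flat connections with skew torsion
\cite{CS,JFO}. The closedness of $w$ is akin to a theorem of Eastwood and Tod
on conformally flat Einstein--Weyl spaces \cite{ET}.

Finally, write $w=df$ locally. By (\ref{lee}),
\[
d\big(e^{-f}Z^k\Sigma^k\big)=e^{-f}\,dZ^k\wedge\Sigma^k .
\]
So $Z$ is an infinitesimal symmetry exactly when this self-dual form is
closed. We have proved:

\begin{result}\label{R2}
The following properties of a coframe are equivalent.

(i) Near every point, a smooth invertible real-linear substitution turns the
local infinitesimal symmetries into the local solutions of $dF=0$, $d*F=0$.

(ii) The tensor part of the torsion vanishes.

(iii) The coframe is locally a rescaling of the invariant coframe
(\ref{group}) of one of the groups (\ref{four}) or of the Nappi--Witten group.

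In this case one can take $F=\re(e^{-f}Z^k\Sigma^k)$ with $df=v+ia$.
\end{result}

In particular, no coframe of a curved Ricci-flat metric has property (i).

\section{Flat sector. Null fields}

Let $\vt^\a=\Omega\,dx^\a$ on the region $t=x^0>t_0$, where $t_0\ge-\infty$.
This covers the Minkowski coframe, and also the spatially flat Friedmann
coframes whose conformal time is unbounded above. The factor $\Omega$ drops
out of (\ref{weyl}), so we take $\D=\partial_t+\s_k\partial_k$. We say that a
symmetry $U=1+V$ has \emph{finite energy} if $V$ is square integrable on one
slice of constant $t$, which we may label $t=0$. Another constant value of $U$
at infinity is reduced to this case by a rigid transformation.

Let $Z=E+iB$ be a null Maxwell field, that is,
\[
Z^kZ^k=E^2-B^2+2iE\cdot B=0 .
\]
Then $\det(1+Z)=1-Z^kZ^k=1$, so $1+Z$ is an exact symmetry. We now prove that
there are no other symmetries of finite energy.

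The system $\D V=0$ is symmetric hyperbolic. By uniqueness of its solutions,
the spatial Fourier transform of $V$ is
\begin{equation}\label{four1}
\hat V(t,\xi)=e^{it|\xi|}V_+(\xi)+e^{-it|\xi|}V_-(\xi),
\end{equation}
with $V_\pm\in L^2$. The constraint $\det(1+V)=1$ says that
\begin{equation}\label{trdet}
\tr V=-\det V .
\end{equation}
The left side is a free wave. The right side is quadratic in free waves, and
we show that it disperses.

By (\ref{four1}), the Fourier transform of $\det V$ at a frequency $\xi$ is a
sum of four integrals
\[
\int e^{it\Phi(p)}\mu(p)\,d^3p,\qquad \Phi(p)=\pm|p|\pm|\xi-p| .
\]
Each $\mu$ is a sum of products of two $L^2$ functions. It is therefore
integrable, with an $L^1$ norm bounded independently of $\xi$. For $\xi\ne0$
the gradient of $\Phi$ does not vanish off the line $\mathbb R\xi$. So the
image of the measure $\mu\,d^3p$ under $\Phi$ has an integrable density. By
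the Riemann--Lebesgue lemma, the integrals tend to zero as $t\to\infty$.
Dominated convergence and (\ref{trdet}) then give, for every ball
$\mathcal B$,
\[
\int_{\mathcal B}|\tr\hat V(t,\xi)|^2\,d^3\xi\to0 .
\]
On the other hand, by (\ref{four1}) the same integral tends to
\[
\int_{\mathcal B}\big(|\tr V_+|^2+|\tr V_-|^2\big)\,d^3\xi ,
\]
because the cross term carries the factor $e^{2it|\xi|}$. Hence $\tr V=0$, and
then $\det V=0$ by (\ref{trdet}). Consequently:

\begin{result}\label{R3}
The finite-energy symmetries of the coframe $\Omega\,dx^\a$ are exactly the
matrices
\[
U=1+\s_k(E^k+iB^k),
\]
where $(E,B)$ is a finite-energy solution of the vacuum Maxwell equations with
$E^2=B^2$ and $E\cdot B=0$.
\end{result}

Such fields exist. Let $H=\x-i$ and let $\nu$ be a constant nilpotent matrix.
The function $\det H$ has no real zeros, and
\[
Z=H\nu\tilde H/(\det H)^3
\]
is nilpotent and decays as $r^{-4}$. It solves $\D Z=0$, because
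$\D\det H=2\tilde H$ and $\D(H\nu\tilde H)=6\nu\tilde H$. This is the
electromagnetic Hopfion \cite{Ranada}. The knotted null fields of
\cite{Kedia} provide infinitely many further examples.

The decay assumption cannot be dropped. With $z=x^1+ix^2$ and
$G=t+x^3+z^2$, the matrix
\[
U=\begin{pmatrix}1+4zG&-2z\\-2G&1\end{pmatrix}
\]
is a symmetry. But $\tr(UC)$ is not constant for any invertible constant $C$,
so $U$ is not of the form $(1+Z)C^{-1}$.

There is also a local obstruction. Let a smooth family of symmetries
$U_\ve$ start at $U_0=1$ with tangent $Z$. The constraint gives
\begin{equation}\label{second}
\tfrac12\tr U_\ve=1+\tfrac12\ve^2Z^kZ^k+O(\ve^3).
\end{equation}
Every entry of $U_\ve$ solves the wave equation. So both invariants of the
Maxwell field must solve it too:
\begin{equation}\label{box}
\Box\,(Z^kZ^k)=0 .
\end{equation}
The Coulomb field has $Z^kZ^k=Q^2/r^4$ and violates (\ref{box}) on every open
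set.

\section{Gravity sector}

Up to a divergence, the viable Lagrangians of \cite{Itin04} are
\begin{equation}\label{lag}
L=R+c_1\,g(a,a)+c_2\,g(v,v),
\end{equation}
where $R$ is the scalar curvature of $g$, $c_1\propto2\rho_2+1$ and
$c_2\propto\rho_3-1$. By Result~\ref{R1}, every finite symmetry preserves $L$
pointwise.

For a given coframe, the converse stated in \cite{Itin04} does not hold. On
$\vt^\a=dx^\a$ take $U=\exp(\lambda\s_3)$, where $\lambda$ is a real function
of $t-x^3$. Then $q=-d\lambda$ is null. So $L$ is unchanged, although
$\D U\ne0$.

The last two terms of (\ref{lag}) have zero variation where $w=0$. Hence a
coframe with $w=0$ and a Ricci-flat metric solves the vacuum field equations
for all $c_1$ and $c_2$; this argument is standard \cite{HS}. Applied to the
symmetries $1+Z$, it shows that every null Maxwell field yields an exact
solution
\begin{equation}\label{sol}
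\Theta=(1-Z)\,d\x\,(1-Z^\dagger)
\end{equation}
of all these models. The metric is flat, and the torsion is purely tensorial
and nonzero unless $Z$ is constant. By Result~\ref{R3}, these are all the
finite-energy Lorentz transforms of $dx^\a$ that have $v=a=0$.

Let us turn to the Schwarzschild coframe of \cite{Itin04},
\begin{equation}\label{schw}
\vt^0=\frac{1-m/2r}{1+m/2r}\,dt,\qquad
\vt^k=\Big(1+\frac m{2r}\Big)^2dx^k ,
\end{equation}
on the exterior $r>m/2>0$. Up to a factor,
$\D=n\,\partial_t+\s_k\partial_k$ with
\[
n=\frac{(1+m/2r)^3}{1-m/2r}.
\]
Note that $n'<0$ and $n'=-2m/r^2+O(r^{-3})$. The system (\ref{maxe}) becomes
\begin{equation}\label{schmax}
\dv Z=0,\qquad n\,\partial_tZ+i\curl Z=0 ,
\end{equation}
with the Euclidean operators of the coordinates $x^k$.

The divergence of the second equation is $n'\,\partial_tZ_r=0$. So
$\partial_tZ$ is a solution of (\ref{schmax}) tangent to the spheres of
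constant $r$. By the first equation and the radial part of the second, it
defines a closed and coclosed 1-form on each sphere. Such a form vanishes.
Thus $Z$ is static and $\curl Z=0$. Since the exterior is simply connected,
$Z=\nabla h$ with $\Delta h=0$. Conversely, every such $Z$ solves
(\ref{schmax}).

The spherically symmetric solution is $Z^k=Qx^k/r^3$; compare \cite{Itin06}.
Suppose that it is tangent to a smooth family of symmetries. By
(\ref{second}),
\[
U_\ve=1+\ve Z+\ve^2(s+\s_kW^k)+O(\ve^3),\quad s=\frac{Q^2}{2r^4}.
\]
At second order, (\ref{weyl}) gives
\[
\dv W=0,\qquad n\,\partial_tW+\nabla s+i\curl W=0 .
\]
Taking the divergence, we get $n'\,\partial_tW_r=-6Q^2/r^6$. The flux of
$\partial_tW$ through the sphere of radius $r$ is then
$-24\pi Q^2/(r^4n')$. It must be independent of $r$, which forces $Q=0$. Thus:

\begin{result}\label{R4}
The infinitesimal symmetries of the exterior Schwarzschild coframe are exactly
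the fields $Z=\nabla h$, where $h$ is a complex, time-independent harmonic
function of $x^k$. The Coulomb field with $Q\ne0$ is not tangent to any smooth
family of finite symmetries.
\end{result}

\section{Generic coframes}

Fix any coframe on a bounded coordinate domain $O$. Let $\mathcal P$ be the
set of polynomials $\pi(x)$ of degree at most 12, with values in the traceless
matrices, whose operator norm is less than 1 on the closure of $O$. This is an
open set in a real vector space of dimension
\[
6\tbinom{16}{4}=10920 .
\]
Transform the coframe by $S=\exp\pi$ as in (\ref{trans}), and call the new
frame $e^S_\a$. The metric is unchanged. After cancelling a factor
$S^\dagger$, the equation for a symmetry of the new coframe is
\begin{equation}\label{gen}
\s_\a\,S\,e_\a(U)=0 .
\end{equation}
We regard (\ref{gen}) as four complex equations on the values of $x$, $\pi$,
$U$ and $\partial_\mu U$. They are holomorphic in all these variables except
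$x$.

Consider a solution of these algebraic equations with $dU\ne0$, and put
$B_\a=e^S_\a(U)\,U^{-1}$. Then $\s_\a B_\a=0$, but not all $B_\a$ vanish.
Choose a non-null covector $\xi$. Vary $S$ by $SP$ and $dU$ by $\xi\,CU$, with
$P$ and $C$ traceless. Every such variation of $S$ comes from a variation of
$\pi$, since $\exp$ is a local diffeomorphism for $\|\pi\|<1$. Up to
invertible factors, the left side of (\ref{gen}) changes by
\begin{equation}\label{lin}
\s_\a PB_\a+\Xi\,C,\qquad \Xi=\s_\a\,\xi(e^S_\a).
\end{equation}
The matrix $\Xi$ is invertible, and the second term fills the hyperplane of
matrices $M$ with $\tr(\tilde\Xi M)=0$. So (\ref{lin}) is onto unless
$\tr(\tilde\Xi\,\s_\a PB_\a)=0$ for all traceless $P$.

Suppose that this happened for every non-null $\xi$. The matrices $\tilde\Xi$
span all $2\times2$ matrices, so $\s_\a PB_\a=0$ for all traceless $P$. The
same holds for $P=1$, and hence for every $P$. Taking for $P$ the matrix
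units, we find $B_\a=0$, a contradiction.

Therefore (\ref{lin}) is onto for some non-null $\xi$. After a linear change
of coordinates, $\xi=dx^0$. We can split the three complex components of $\pi$
into two, $\pi'$, and one, $\pi''$, so that the implicit function theorem
solves (\ref{gen}) near the given values:
\begin{equation}\label{normal}
\begin{split}
\partial_0U&=\Psi_1(x,\pi',U,\partial_kU),\\
\pi''&=\Psi_2(x,\pi',U,\partial_kU).
\end{split}
\end{equation}
Countably many such neighbourhoods cover all solutions with $dU\neq0$.

Now let the coframe defined by $\pi\in\mathcal P$ have a local symmetry $U$
with $dU\ne0$ at a point $x$. Near $x$, one of the systems (\ref{normal})
holds. Differentiate its first equation up to 12 times and use induction on
the number of derivatives in $x^0$. This expresses the 13-jet of $U$ at $x$ as
a smooth function of the following data:

(i) the point $x$;

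(ii) the 12-jet of $\pi'$ at $x$;

(iii) the derivatives of $U$ in $x^1,x^2,x^3$ of orders 0 to 13.

\noindent
The second equation then gives the 12-jet of $\pi''$. The polynomial $\pi$ is
determined by its 12-jet at $x$, so it is a smooth function of these data.
Their real number is
\[
4+4\tbinom{16}{4}+6\tbinom{16}{3}=10644<10920 .
\]
Such polynomials therefore lie in a countable union of smooth images of
lower-dimensional spaces, which has measure zero. The argument for
infinitesimal symmetries is the same, with $B_\a=e_\a^S(Z)$ and $dZ$ varied by
$\xi\,C$. We conclude:

\begin{result}\label{R5}
Let a coframe be given on a bounded coordinate domain. For almost every
$\pi\in\mathcal P$, its Lorentz transform by $\exp\pi$ has only constant
symmetries, finite or infinitesimal, on every connected open subset.
\end{result}

\section{Discussion}

\noindent
1. {\it Variables.} The identification of a Lorentz transformation with a
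Maxwell field, proposed in \cite{Itin04}, is exact for null fields on the flat
coframe. The right variable is $U-1$, and the amplitude need not be small. At
finite energy no other field occurs. The sum of two null fields is generally
not null, so the exact symmetries do not obey a superposition principle.

\smallskip\noindent
2. {\it Approximation.} On solutions of (\ref{maxf}), the hidden equation is
$dZ^k\wedge(d\Sigma^k-w\wedge\Sigma^k)=0$. It is linear and homogeneous in
$\tau$, so it stays in force however small $\tau\ne0$ may be. This is why
neglecting the derivatives of the coframe changes the solution space. By
Result~\ref{R4}, any positive mass removes all time-dependent generators
defined on the whole exterior.

\smallskip\noindent
3. {\it Field equations.} Transformations that preserve the axial torsion are
known to obstruct a unique evolution in the one-parameter model \cite{Kop}.
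The linearized gauge symmetry of that model is broken at cubic order
\cite{BJD}. The obstruction (\ref{box}) concerns a different and smaller set
of transformations, those that preserve the connection. The solutions
(\ref{sol}) persist for all values of both coupling constants.

\smallskip\noindent
4. {\it Sources.} It was suggested in \cite{Itin04} that charged particles
are singular Lorentz transformations. By (\ref{box}) and Result~\ref{R4}, the
Coulomb generator does not come from a smooth family of symmetries, on either
the Minkowski or the Schwarzschild coframe. The obstruction occurs away from
the source, so a singularity at the source does not remove it.

\smallskip\noindent
5. {\it Open cases.} We have not classified the finite symmetries of the flat
coframe without a decay condition, nor those of the Schwarzschild coframe.
Result~\ref{R5} holds for every metric, but it does not impose the
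antisymmetric field equations of (\ref{lag}). Whether a generic solution of
these equations admits only rigid transformations remains open.

\end{document}
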